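# CHIRAL AND SPIN CORRELATION LENGTHS OF AN XY SPIN GLASS ON NARROW AND WIDE TUBES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-temperature correlations of the random $\pm J$ XY model, in Villain's form, on a square lattice rolled into a tube of circumference $M$. For $M=2$ and symmetric disorder, Thill, Ney-Nifle and Hilhorst inferred from domain wall energies that spins and chiralities share the correlation length exponent $0.5564\ldots$. We construct the ground state of that model and derive the scaling form of both correlation functions. The two exponents are equal, but their value is $\ln 4/\ln(3+2\sqrt2)=0.7864\ldots$. We then prove that the equality fails on wider tubes. For $M=18,22,26,\ldots$ and a small enough concentration of independent negative bonds, both correlation lengths lie between positive powers of $1/T$, and the chiral exponent exceeds the spin exponent by a factor larger than $M/18$.

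## 1 Introduction

An XY spin glass is invariant under rotations and under reflections of its spins. Villain [1] observed that the reflections act on discrete variables, the chiralities, carried by the frustrated plaquettes. When the critical point lies at $T=0$, there are two correlation lengths to compare, $\xi_s\sim T^{-\nu_s}$ for the spins and $\xi_c\sim T^{-\nu_c}$ for the chiralities. Kawamura and Tanemura [2] and Ray and Moore [3] proposed on numerical grounds that $\nu_c>\nu_s$ in two dimensions. Later numerical work has argued both against [4] and for [5] this decoupling.

The analytic work on uncorrelated disorder points to equal exponents. Ney-Nifle, Hilhorst and Moore [6] reduced the ladder to an Ising chain whose weak links are the long unfrustrated stretches. Ney-Nifle and Hilhorst [7] gave a heuristic argument in two dimensions. Thill, Ney-Nifle and Hilhorst [8] treated the tube of circumference 2. Without identifying the ground state, they estimated its domain wall energies and concluded by scaling that $\nu_s=\nu_c=0.5564\ldots$. Uda, Yoshino and Kawamura [9] checked the ladder numerically and stressed that a longer spin wave length is present but masked in the spin correlations. The inequality $\xi_c\gg\xi_s$ is known for a regularly frustrated ladder [10], where a chiral wall costs a finite energy. We know of no proof of it for a short-range spin glass with independent bonds.

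In this paper we work directly with the Gibbs measure and make no scaling assumption. Section 2 recalls the Coulomb gas on a tube of any circumference $M$. Section 3 describes the states that carry the Gibbs measure at low temperature and gives the ground state for $M=2$. The supporting proofs are in Appendix A. In section 4 we compute both correlation functions for $M=2$, which corrects the exponent of [8]. We then show that $\nu_c>\nu_s$ on an infinite family of wider tubes with dilute negative bonds. The probabilistic estimates needed for this are in Appendix B. Section 5 states the scope of the results.

## 2 The tube of circumference $M$

### 2.1 The Villain model

The sites are $(x,y)$, with $|x|\le N$ and $y\in\mathbb Z_M$. The ends are free, and $N\to\infty$ is taken first. For $M=2$ the two sites with the same $x$ are joined by two bonds, as in [8]. Each bond $e=(i,j)$ is independently negative ($\pi_e=\pi$) with probability $p$, and positive ($\pi_e=0$) otherwise. With $J=k_B=1$, the Boltzmann weight is

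$$\exp\Big(-\frac1{2T}\sum_e\theta_e^2\Big),\qquad \theta_e=\phi_j-\phi_i-\pi_e-2\pi n_e,\quad n_e\in\mathbb Z. \tag{2.1}$$

*Ring* $x$ consists of the bonds from $(x,y)$ to $(x,y+1)$, whose angles $\theta_e$ we call $u_{x,y}$. *Column* $x$ consists of the bonds from $(x-1,y)$ to $(x,y)$, with angles $a_{x,y}$, and of the plaquettes between them. Together they form *slice* $x$. A slice without negative bonds is *clean*. This has probability $e^{-r}$, where

$$r=-2M\ln(1-p). \tag{2.2}$$

The chiralities, or charges, $q$ and the ring fluxes $E$ are defined by

$$2\pi q_{x,y}=a_{x,y}+u_{x,y}-a_{x,y+1}-u_{x-1,y},\qquad 2\pi E_x=\sum_y u_{x,y}. \tag{2.3}$$

They are half-integer on frustrated plaquettes and rings, integer on the others, and obey $\sum_yq_{x,y}=E_x-E_{x-1}$. A *state* is any $\sigma=(q,E)$ that meets these conditions.

### 2.2 The Coulomb gas

The standard decomposition [1,7] is $\theta=\theta^\sigma+\nabla\chi$. Here $\theta^\sigma$ is the divergence-free field with circulations (2.3), and $\chi$ is a Gaussian spin wave field independent of $\sigma$. For transverse wavenumbers $k\ne0$ put

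$$\hat q_k(x)=\frac1{\sqrt M}\sum_ye^{-iky}q_{x,y},\quad \cosh\kappa_k=2-\cos k,\quad \lambda_k=e^{-\kappa_k},\quad G_k(x)=\frac{\lambda_k^{|x|}}{2\sinh\kappa_k}.$$

Thus $G_k$ is the inverse of $-\Delta_x+2-2\cos k$. The subscript 1 will stand for the slowest mode, $k=2\pi/M$. One has $\kappa_1<2\pi/M$ and $\kappa_\pi=\ln(3+2\sqrt2)$.

Let $\psi$ have Fourier components $G_k*\hat q_k$ for $k\neq0$, and none for $k=0$. Then

$$a^\sigma_{x,y}=2\pi(\psi_{x,y}-\psi_{x,y-1}),\qquad u^\sigma_{x,y}=2\pi(\psi_{x,y}-\psi_{x+1,y}+E_x/M). \tag{2.4}$$

The state $\sigma$ has weight $e^{-H/T}$, with

$$H=\frac12\sum_e(\theta_e^\sigma)^2=2\pi^2\Big[\frac1M\sum_xE_x^2+\sum_{k\ne0}\sum_{x,x'}G_k(x-x')\,\hat q_k(x)\hat q_k(x')^*\Big]. \tag{2.5}$$

We have omitted the image terms due to the ends. We use only energy differences caused by changes or reflections in a fixed region, and in these the image terms vanish exponentially as $N\to\infty$.

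The charges on the two sides of ring $x$ interact with energy

$$I_x=2\pi^2\sum_{k\ne0}\frac{\mathrm{Re}\,[F_k(x)B_k(x)^*]}{\sinh\kappa_k}, \tag{2.6}$$

where

$$F_k(x)=\sum_{x'\le x}\lambda_k^{x-x'}\hat q_k(x'),\qquad B_k(x)=\sum_{x'>x}\lambda_k^{x'-x}\hat q_k(x').$$

If $E_x=0$, one may change the sign of all charges and fluxes to the right of ring $x$. This *reflection at $x$* changes $H$ by $-2I_x$.

For $M=2$ we write $d_x=q_{x,0}-q_{x,1}$, $\lambda=3-2\sqrt2$ and $A=1/(4\sqrt2)$. Then

$$H=\pi^2\Big[\sum_xE_x^2+A\sum_{x,x'}\lambda^{|x-x'|}d_xd_{x'}\Big]. \tag{2.7}$$

[The second coefficient is twice the one printed in [8]. This does not affect any exponent.]

## 3 The low-energy states

### 3.1 Stable states

Throughout, $L=\ln(1/T)$, and $C,c$ are positive constants that depend only on $M$. Choose a length $w$ with $L^2\le w\le T^{-1/2}$, and set $\varepsilon=TwL$. Let $\mathcal I$ be an interval, of length at most a fixed power of $1/T$, that contains the region under study with a margin $w$.

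A state is *bounded* if $|\theta^\sigma_e|\le0.9\pi+\mathrm{dist}(e,\mathcal I)$ for all $e$. A *move* changes a state on at most $w$ consecutive slices of $\mathcal I$, and may also change the sign of everything to their right. A bounded state is *stable* if no move lowers $H$ by more than $\varepsilon$.

For small $T$ the following properties hold.

1. *The Gibbs probability of the stable states tends to 1 as $T\to0$, and the charges have bounded moments, uniformly in the disorder.*

2. *There is an $R_0(M)$ such that a stable state vanishes on slice $x$ whenever all slices within distance $R_0$ of $x$ are clean.*

3. *Let $M\ge4$ be even. Suppose that one of the following patterns is separated from all other negative bonds by at least $R$ clean slices, where $R=R(M)$ is large. Near the pattern, a stable state then has only the charges indicated, up to an overall sign.*
   - *(a) A single negative bond: charges $+\frac12$ and $-\frac12$ on the two adjacent plaquettes (a dipole).*
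   - *(b) A column $x$ whose bonds with even $y$ are negative: $q_{x,y}=\frac12(-1)^y$.*

4. *For $M=2$ a stable state has $|E_x|\le\frac12$ and $|d_x|\le1$, and $d_x=0$ on every column between two frustrated rings.*

These properties are proved in Appendix A. Property 4 extends to stable states the restrictions found for ground states in [8].

### 3.2 The ground state for $M=2$

Property 4 implies that $|q_{x,y}|=\frac12$ on frustrated plaquettes and $q_{x,y}=0$ on the others. The charges group into *blocks* of two kinds.

- A doubly frustrated column between unfrustrated rings is a block, with $d_x=\pm1$.
- A maximal run of frustrated rings, with the singly frustrated column at each end, is a block. Inside it, $d_x=0$ forces $E$ to keep its sign across an unfrustrated column and to change sign across a doubly frustrated one. At the ends $d_x=\pm(E_x-E_{x-1})$, with a sign fixed by the disorder.

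Each block therefore has exactly two configurations, which are opposite to each other. Successive blocks are separated by a *link*: a stretch of $g\ge1$ unfrustrated rings joined by unfrustrated columns.

The two values of $d$ that face each other across a link have modulus at least $\frac12$. The charges behind either of them add at most $\lambda/(1-\lambda)<0.21$ to its field. So the interaction (2.6) across the link has the sign of their product, and has modulus at least $c\lambda^g$. Call the link *broken* if the product is positive. A reflection repairs a broken link and lowers the energy. Hence the ground state $\sigma^*$ is the state without broken links, and it is unique up to sign.

Write its charges as $d_x=D_x-D_{x-1}$. Suppose that $D=0$ on a link and that the next nonzero $d$ is positive. The next block ends either at $D=1$ with a positive $d$, or at $D=0$ with a negative one. The block after it starts with the opposite sign, so $D$ never leaves $[0,1]$. Thus $D_x=\frac12$ on frustrated rings and $D_x\in\{0,1\}$ on the others.

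Now let $p=\frac12$, and fix the overall sign of $\sigma^*$, which acts as $D\to1-D$, by a fair coin. Given everything to its left, ring $x$ is frustrated with probability $\frac12$. If it is not, changing one bond of column $x$ exchanges $D_x=0$ and $D_x=1$. Therefore

$$\text{the }D_x\text{ are independent, and equal }0,\tfrac12,1\text{ with probabilities }\tfrac14,\tfrac12,\tfrac14 . \tag{3.1}$$

The links are the maximal runs of 0's and of 1's. Those of length $g$ have density $2(\frac34)^24^{-g}=\frac98\,4^{-g}$. Summation by parts in (2.7) shows that breaking such a link costs $2K$, where

$$K=\frac{\pi^2}{2\sqrt2}\,\lambda^gXX'. \tag{3.2}$$

Here $X$ and $X'$ are independent copies of $(1-\lambda)\sum_{j\ge0}\lambda^jD_j$, conditioned on $D_0\ne0$. They lie in $[\frac{1-\lambda}2,1]$.

This is where we depart from [8]. A given $d_x$ vanishes with probability $\frac38$, as stated there, but these events are not independent. Moreover, a run of $D=\frac12$ lies inside a block and is not a weak link. The relevant runs have probability of order $4^{-g}$ rather than $(\frac38)^g$.

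## 4 Correlation functions and exponents

### 4.1 Generalities

Let $\langle\cdot\rangle$ be the thermal average and $\mathbb E$ the disorder average. Define

$$C_s(n)=\mathbb E\,\langle\cos(\phi_{n,0}-\phi_{0,0})\rangle^2,\qquad C_c(n)=\mathbb E\,\langle q_{0,0}\,q_{n,0}\rangle^2. \tag{4.1}$$

Integrating over $\chi$ gives

$$\langle\cos(\phi_{n,0}-\phi_{0,0})\rangle=\pm e^{-v/2}\langle\cos\Theta_n\rangle,\qquad\Theta_n=\sum_{x=1}^na^\sigma_{x,0},\quad 0\le v\le nT. \tag{4.2}$$

We measure a correlation length by the size of the largest ordered segment. For either function in (4.1), let $\bar C(n)=n^{-2}\sum_{x,x'=1}^nC(x-x')$ be the Edwards–Anderson order parameter of a segment, and take $n=\lfloor T^{-b}\rfloor$ with $T\to0$. We write

- $\nu\ge a$ if $\bar C(n)$ stays bounded away from zero for every $0<b<a$;
- $\nu\le a$ if $\bar C(n)\to0$ for every $b>a$.

A property of the disorder holds *with high probability* if its probability tends to 1 as $T\to0$.

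### 4.2 The tube with $M=2$

With $K$ given by (3.2), set

$$\gamma_j(T)=\frac98\sum_{g\ge1}4^{-g}\,\mathbb E\big[1-\tanh^j(K/T)\big],\qquad \mu=\prod_{x\in\mathbb Z}\cos^2\frac{\pi\lambda^{|x|}}{4\sqrt2},$$

$$\nu=\frac{\ln4}{\ln(3+2\sqrt2)}=0.7864\ldots \tag{4.3}$$

Extending the sum to all integers $g$ adds an exponentially small term, and the extended sum obeys $\gamma_j(\lambda T)=\gamma_j(T)/4$. Hence $\gamma_j$ is asymptotic to $T^\nu$ times a positive periodic function of $\ln T$.

**Theorem 1.** *Let $M=2$, $p=\frac12$ and $n=\lfloor tT^{-\nu}\rfloor$, with $t>0$ fixed. As $T\to0$,*

$$C_c(n)=\frac1{64}e^{-n\gamma_2}+o(1),\qquad C_s(n)=\frac12e^{-n\gamma_2/2}+\frac{\mu^2}2e^{-n\gamma_1}+o(1). \tag{4.4}$$

*Since $\gamma_1\ge\gamma_2/2$, the decay lengths are $\xi_c=1/\gamma_2$ and $\xi_s=2\xi_c$. Both diverge with the exponent (4.3).*

*Proof.* Take $w=L^2$, and call a link *long* if $\lambda^g\le T^{0.9}$. Since $\varepsilon=TL^3$, a stable state can break only long links. By (3.1) these have density $O(T^{0.9\nu})$. The mean number of pairs of them within distance $Cw$ of each other in $[0,n]$ is $O(nwT^{1.8\nu})=o(1)$. So, with high probability, the long links are more than $2w$ away from each other and from $0$ and $n$.

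Consider the states that have property 4 on $[-2w,n+2w]$, break only long links there, and obey the bounds on $|q|$ implied by boundedness. They have Gibbs probability $1-o(1)$. This set is invariant under reflections at the long links.

Put $\tau_i=-1$ if the $i$th long link is broken, and $\tau_i=1$ otherwise. Between long links the state equals $\pm\sigma^*$. On each orbit of the reflections, therefore,

$$H=\text{const}-\sum_iK_i\tau_i+O(n\lambda^w).$$

The error is $o(T)$. Up to $o(1)$ in total variation, the $\tau_i$ are thus independent with means $\tanh(K_i/T)$. Let $P_0$ and $P_1$ be the products of these means over the long links in $[0,n]$ with $D=0$ and $D=1$, respectively. If the plaquettes $(0,0)$ and $(n,0)$ are both frustrated,

$$\langle q_{0,0}q_{n,0}\rangle^2=\tfrac1{16}(P_0P_1)^2+o(1). \tag{4.5}$$

Otherwise this quantity is $o(1)$.

For the spins, (2.4) gives $\Theta_n=\alpha_n-\alpha_0$ in the ground state, with

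$$\alpha_x=\frac{\pi}{2\sqrt2}\sum_{x'}\lambda^{|x-x'|}D_{x'}.$$

Note that $\sum_x\lambda^{|x|}=\sqrt2$. A reflection at a link with $D=0$ sends $D$ to $-D$ on its right, and so sends $\alpha_n$ to $-\alpha_n$. A reflection at a link with $D=1$ sends $\alpha_n$ to $\pi-\alpha_n$. Neither changes $\alpha_0$, and the errors are $O(\lambda^w)$. Hence

$$\langle\cos\Theta_n\rangle=P_1\cos\alpha_0\cos\alpha_n+P_0\sin\alpha_0\sin\alpha_n+o(1). \tag{4.6}$$

The factor $e^{-v/2}$ in (4.2) tends to 1 because $\nu<1$.

It remains to average over the disorder. At a cost $o(1)$, truncate the sums defining $X,X',\alpha_0,\alpha_n$ at distance $w/2$. Discard also the links that are longer than $w/2$ or within $2w$ of $0$ or $n$. Then $\alpha_0$, $\alpha_n$ and $(P_0,P_1)$ are independent. The two plaquettes are both frustrated with probability $\frac14$, independently of $P_0P_1$.

The mean of a product of factors $\tanh^j(K_i/T)$ is the probability that no link is marked, when marks are placed with probabilities $1-\tanh^j(K_i/T)$. We use the Poisson approximation of [11, Theorem 1]. If each indicator $Y_x$ is independent of the family of those at distance greater than $m$, then

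$$\Big|\,\mathbb P(\text{all }Y_x=0)-e^{-\sum_x\mathbb EY_x}\Big|\le\sum_{|x-x'|\le m}\mathbb EY_x\,\mathbb EY_{x'}+\sum_{0<|x-x'|\le m}\mathbb E\,Y_xY_{x'}.$$

Here $m=Cw$ and the right side is $O(nwT^{1.8\nu})$. Links that are not long contribute negligibly to $\gamma_j$. Up to $o(1)$ we obtain

$$\mathbb E(P_0P_1)^2=e^{-n\gamma_2},\qquad\mathbb EP_0^2=\mathbb EP_1^2=e^{-n\gamma_2/2},\qquad\mathbb EP_0P_1=e^{-n\gamma_1}.$$

The symmetry $D\to1-D$ gives $\mathbb E\cos^2\alpha_0=\frac12$. The identity $\mathbb Ee^{is(D-1/2)}=\cos^2(s/4)$ gives $\mathbb E\sin2\alpha_0=\mu$. Inserting these in (4.5) and in the square of (4.6) proves (4.4). ∎

The longest link among $n$ slices has length $\log_4n+O(1)$ in probability. The energy needed to break it thus scales with the exponent $1/\nu=1.2715\ldots$, in place of the value $1.7972\ldots$ of [8].

### 4.3 Wider tubes

**Theorem 2.** *Let $M\in\{6,10,14,\ldots\}$ and $\eta_0>0$. There is a $p_0(M,\eta_0)>0$ such that, for every fixed $p\in(0,p_0)$,*

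$$\Big(\frac23-\eta_0\Big)\frac r{\kappa_\pi}\le\nu_s\le\frac{2r}{\kappa_\pi},\qquad\Big(\frac25-\eta_0\Big)\frac r{\kappa_1}\le\nu_c\le\frac r{\kappa_1}. \tag{4.7}$$

Since $\kappa_1<2\pi/M$ and $\kappa_\pi/(10\pi)=0.0561\ldots>1/18$, a small $\eta_0$ gives

$$\nu_c>\frac M{18}\,\nu_s. \tag{4.8}$$

For $M\ge18$ there is therefore a range of $b$ in which a segment of length $T^{-b}$ keeps its chiral glass order as $T\to0$ and loses its spin glass order.

*Proof of the upper bounds.* Take $w=L^2$ and $n=\lfloor T^{-b}\rfloor$. It suffices to show that the correlation at distance $n'$ tends to zero uniformly for $n/L\le n'\le n$. Let $b'>1$ be close to 1.

*(i) Chiralities.* Let $b>b'r/\kappa_1$ and $m=\lceil b'L/\kappa_1\rceil$. With high probability, $[1,n']$ contains $m$ consecutive clean slices. By properties 1 and 2, the state vanishes on all but a bounded number of them, with Gibbs probability $1-o(1)$. The reflection in their middle then changes $H$ by $O(\lambda_1^m)=o(T)$ and reverses $q_{0,0}q_{n',0}$. So $C_c(n')\to0$.

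*(ii) Spins.* Let $b>2b'r/\kappa_\pi$ and $m=\lceil b'L/\kappa_\pi\rceil$. Pattern 3(b), with $m$ clean slices on each side, has probability of order $e^{-2rm}$. With high probability it occurs in $[1,n']$.

Its charges $\pm\frac12(-1)^y$ excite only the mode $k=\pi$. Reversing these charges alone therefore changes $H$ by $O(\lambda_\pi^m)=o(T)$. By (2.4) and $\sum_xG_\pi(x)=\frac14$, they contribute $\pm\pi/2+o(1)$ to $\Theta_{n'}$. Their reversal thus changes the sign of $\cos\Theta_{n'}$, up to $o(1)$. So $C_s(n')\to0$.

*Proof of the lower bounds.* Let $\ell=\kappa_1^{-1}\ln(1/\varepsilon)$. For small $p$ and a suitable $w$, Appendix B establishes two further properties, again with $n=\lfloor T^{-b}\rfloor$.

5. *If $b<(\frac25-\eta_0)r/\kappa_1$ and $x,x'\in[1,n]$, then with high probability $q_{x,0}q_{x',0}$ has the same value in all stable states. The estimate is uniform in $x$ and $x'$.*

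6. *If $b<(\frac23-\eta_0)r/\kappa_\pi$, then with high probability all stable states coincide on $[-\ell,n+\ell]$, up to an overall sign.*

Let $f>0$ be the probability that a plaquette is frustrated. Properties 1 and 5 give $\liminf\bar C_c(n)\ge f^2/16$.

Under property 6 we have $nT\to0$, and (4.2) gives

$$\langle\cos(\phi_{x,0}-\phi_{x',0})\rangle^2=\cos^2(\Theta_x-\Theta_{x'})+o(1),$$

with $\Theta$ evaluated in any one stable state. The average of the first term on the right over $x,x'$ is $\frac12+\frac12|n^{-1}\sum_xe^{2i\Theta_x}|^2$. Hence $\liminf\bar C_s(n)\ge\frac12$. ∎

## 5 Conclusion

Three kinds of excitation enter the results above.

*(i) Spin waves* act on the scale $1/T$. In both theorems this is longer than the correlation lengths.

*(ii) Chiral walls* become free in long unfrustrated stretches. Their cost decays at the slowest transverse rate, $\kappa_1$.

*(iii) Reversals of an alternating column* turn all spins on one side by $\pi$ and leave all other chiralities unchanged. Their cost decays at the fastest rate, $\kappa_\pi$.

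For $M=2$ there is a single transverse mode. Spins and chiralities then share one exponent, as claimed in [8], although its value is $0.7864\ldots$. On a wide tube $\kappa_\pi/\kappa_1$ grows linearly with $M$. At small $p$, free excitations of type (iii) are then much more frequent than free walls, and $\nu_c>\nu_s$. Equality of the two exponents is thus not a general property of the $\pm J$ XY spin glass below its lower critical dimension.

These results have limits. They concern the Villain model, which differs from the cosine model even at $T=0$ [9]. The correlation lengths are defined by letting the distance and $1/T$ grow together. Theorem 2 bounds the exponents without computing them. Finally, $p_0$ depends on $M$, so nothing follows for the plane, or for $p=\frac12$ with $M>2$.

## Appendix A

We prove properties 1 to 4.

*1. Stable states carry the Gibbs measure.*

Let $P$ be the orthogonal projection on divergence-free bond fields, and put $c_e=\|P1_e\|^2$. The gradient of the indicator of an endpoint of $e$ has squared norm at most 4, and scalar product $\pm1$ with $1_e$. Hence $c_e\le\frac34$.

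Changing $n_e$ by $\pm1$ is a bijection of the states that changes $H$ by $2\pi(\pi c_e\mp\theta_e^\sigma)$. So $|\theta^\sigma_e|>\frac34\pi+s$ has Gibbs probability at most $2e^{-2\pi s/T}$. This bounds the moments. Summed over $e$, it also shows that unbounded states have probability $o(1)$.

To each bounded state that is not stable, apply a move that lowers $H$ by more than $\varepsilon$. Any state has at most $|\mathcal I|C^w$ bounded preimages under this map. The states in question therefore have probability at most $|\mathcal I|C^we^{-wL}=o(1)$.

*2. Clean stretches are empty.*

Take rings $s$ and $t\ge s+2$ in a clean stretch, and set all angles between them to zero. Then choose the angles in columns $s+1$ and $t$ as signed partial sums of $u^\sigma_{s,\cdot}$ and $u^\sigma_{t,\cdot}$, so that $M-1$ charges vanish in each of these columns. The remaining charges are $-E_s$ and $E_t$, which are integers.

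This defines a move. The energy of the new state is at most half the sum of the squares of the new angles. Stability gives

$$\sum_{e\text{ between }s\text{ and }t}(\theta_e^\sigma)^2\le M^2\big(\|u_s^\sigma\|^2+\|u_t^\sigma\|^2\big)+2\varepsilon. \tag{A.1}$$

For $s=x-R_0$ and $t=x+R_0$, boundedness makes the right side at most $C$. So there is a ring with $\|u^\sigma\|^2\le C/R_0$ to the left of ring $x-1$, and another to the right of ring $x$. Apply (A.1) to these two rings. For large $R_0$, the angles that enter $q_{x,y}$ and $E_x$ are then so small that these integers vanish.

*3. The two isolated patterns.*

It suffices to show that, when the pattern is alone on the tube, the two states indicated are the only minimisers of $H$ among states of finite support. Indeed, property 2 and boundedness leave finitely many possibilities near the pattern. Any other one has an excess energy of at least $c$, while its interaction with the rest of the tube is $O(\lambda_1^R)$. For large $R$ it is not stable.

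(a) Let $e=(i,j)$ be the negative bond, and let $\phi$ be spins that realise $\theta^\sigma$. Let $f(z)\in[0,\pi]$ be the distance on the circle from $\phi_z$ to $\phi_i$. Then $|\theta^\sigma_e|\ge\pi-f(j)$, and $|\theta^\sigma|\ge|\nabla f|$ on every other bond. Therefore

$$2H\ge\|\nabla f-\pi1_e\|^2\ge\pi^2c_e,$$

and the dipole attains this bound.

In case of equality, $f$ is harmonic away from $i$ and $j$, and $f(j)=\pi(1-c_e)\in(0,\pi)$. By the maximum principle, $0<f(z)<\pi$ for all $z\ne i$. Write $\phi_z-\phi_i=\pm f(z)$. The equality $|\theta^\sigma|=|\nabla f|$ forces neighbouring sites to have the same sign. Hence $\theta^\sigma=\pm(\nabla f-\pi1_e)$, which is the dipole.

(b) All plaquettes of one column are frustrated, and no others. In the spirit of Luttinger and Tisza [12], we compare every mode with the cheapest one. As quadratic forms, $G_k>G_\pi$ for $k\ne\pi$. This includes $k=0$, since the flux term of (2.5) is the form $(-\Delta_x)^{-1}$ evaluated on $\hat q_0$. With $G_\pi(x)=A\lambda^{|x|}$ we get

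$$H\ge2\pi^2A\sum_y\sum_{x,x'}\lambda^{|x-x'|}q_{x,y}q_{x',y}. \tag{A.2}$$

Let $s_x=\pm1$ be a stationary Markov chain with correlations $\lambda^{|x-x'|}$. The inner sum is the mean of $(\sum_xs_xq_{x,y})^2$. Each row $y$ contains exactly one half-integer charge, so this square is at least $\frac14$.

Equality for every choice of signs requires $\sum_x|q_{x,y}|=\frac12$. Equality in (A.2) requires that only $k=\pi$ be present. The alternating column meets both conditions, and no other state does.

*4. The case $M=2$.*

Put $h_x=\sum_{x'}\lambda^{|x-x'|}d_{x'}$. The move $d_x\to d_x\mp2$ changes $H$ by $4\pi^2A(1\mp h_x)$, so $|h_x|\le1+o(1)$. Since $d_x=A(6h_x-h_{x-1}-h_{x+1})$, we have $|d_x|\le\sqrt2+o(1)$. Thus $|d_x|\le1$.

Suppose that $|E_x|\ge1$. Lower $|E_x|$ by 1, add $s=\pm1$ to $d_x$, and subtract $s$ from $d_{x+1}$. Both choices of $s$ are moves. Their mean energy change is $\pi^2[1-2|E_x|+2A(1-\lambda)]<-0.7\pi^2$. Thus $|E_x|\le\frac12$.

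Finally, suppose that $d_x=\pm1$ between two frustrated rings. Set $d_x=0$, and reverse $E_x$ and everything to its right. Both $d_x$ and $E_x-E_{x-1}$ change by $\pm1$, so this is a move. With $U_\pm=\sum_{j\ge1}\lambda^jd_{x\pm j}$, it lowers $H$ by

$$\pi^2A\,(1+2d_xU_+)(1+2d_xU_-).$$

Since $|U_\pm|<0.21$, this contradicts stability.

## Appendix B

We prove properties 5 and 6 by comparing two stable states along the tube. Here $M/2$ is odd and at least 3.

The parameters are fixed in this order: $R$ large, $\eta$ small compared with $\eta_0$ and $1/M$, and $p$ small. Then $T\to0$. We take $w=T^{-\eta}$, so that $\varepsilon=\lambda_1^\ell$ and $\ell=(1-\eta+o(1))L/\kappa_1$. The sign $\lesssim$ denotes an inequality up to a power of $L$ and a factor independent of $T$.

**Clusters.** Group the slices that are not clean into *clusters*, joining two of them when their distance is at most $R$. Let $g_i>R$ be the distance from cluster $i-1$ to cluster $i$. A cluster is *simple* if it has one negative bond, and *complex* otherwise.

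The *cut* $x_i$ is the slice $R_0+1$ steps to the left of cluster $i$. Stable states vanish on the cuts. By the configuration of cluster $i$ we mean the restriction of a state to $(x_i,x_{i+1}]$. In a stable state a simple cluster has two possible configurations. A complex cluster with $j$ slices that are not clean has at most $C^j$.

Given the position of one cut, all clusters and gaps are independent. The variables $g_i-R$ are geometric with ratio $e^{-r}$, and a simple cluster is uniform over its $2M$ types. For $s$ a fixed multiple of $r$ with $s<r$, we have as $p\to0$

$$\mathbb Ee^{sg}\to\frac r{r-s},\qquad\max_m\mathbb P(g=m)e^{sm}=O(p),\qquad\mathbb E\big[C^{j}e^{rRj};\ \text{complex}\big]=O(p). \tag{B.1}$$

The last estimate holds because $j$ such slices occur with probability at most $(rR)^{j-1}$, and a second negative bond in one slice has probability $O(p)$.

*(i) If clusters $i-1$ and $i$ are simple and $\lambda_1^{g_i}\ge C\varepsilon$, their relative sign in a stable state is fixed by their types.*

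A dipole at transverse position $y$ has nonzero amplitude in every mode $k\neq0$, towards either side. Modulo $\pi$, the phase of this amplitude is $-ky$ for a ring bond and $-ky+k/2+\pi/2$ for a column bond. For $k=2\pi/M$ these phases are all multiples of $\pi/(M/2)$. Since $M/2$ is odd, no two of them differ by $\pi/2$ modulo $\pi$.

Let $s,s'$ be the signs of the two dipoles. The interaction (2.6) across the gap is $\lambda_1^{g_i}[\Gamma ss'+O(e^{-cR})]$, where $\Gamma$ depends only on the types and $|\Gamma|\ge c$. The error accounts for the faster modes and the other clusters. Stability under reflection forces $\Gamma ss'<0$.

*(ii) Consider the clusters that meet the $\ell$ slices on one side of a cut. Their configurations in stable states belong to a list determined by the disorder on that side. Its size $\mathcal N$ obeys $\mathbb E\mathcal N^2\lesssim e^{\eta r\ell}$.*

At most one gap between these clusters is too long for (i). So $\mathcal N\le C\prod_iW_i$, with $W_i=1$ for a simple cluster and $W_i=2C^j$ for a complex one. The indicator that the gaps sum to at most $\ell$ is bounded by $e^{\eta r(\ell-\sum g_i)}$. Summing over the number $m$ of clusters gives

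$$\mathbb E\mathcal N^2\le Ce^{\eta r\ell}\sum_m\big(\mathbb EW^2\;\mathbb Ee^{-\eta rg}\big)^m.$$

By (B.1) the ratio of this series tends to $1/(1+\eta)$ as $p\to0$.

*(iii) Two stable states that send nearly the same field across a cut have nearly the same energy to its left.*

For small $p$ we have $n\ll w$. With high probability there are $\ell$ consecutive clean slices in $[-w/2,-w/4]$, and there is a cut in $[w/4,w/2]$. We work on this event. Let $x_*$ be the middle of the clean stretch, and consider only the cuts in $(x_*,w/2]$.

For stable states $\sigma,\sigma'$, let $\Delta_i$ be the difference between the energies of their restrictions to $(x_*,x_i]$. For $\zeta=\pm1$ let

$$V_i^\zeta=F(x_i)-\zeta F'(x_i),$$

where $F=(F_k)_{k\ne0}$. Replacing $\sigma$ by $\zeta\sigma'$ on $(x_*,x_i]$ is a move, and so is the converse replacement. By (2.6) and stability,

$$|\Delta_i|\le C\big(\|V_i^\zeta\|+\varepsilon\big)\quad\text{for both values of }\zeta. \tag{B.2}$$

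Call cut $i$ a *contact of sign $\zeta$* if $\|V_i^\zeta\|\le L\varepsilon$. The first cut after $x_*$ is a contact. An *excursion* is the stretch from one contact to the next.

*(iv) The probability that some pair of stable states has an excursion of length at least $\Lambda$, starting at a given slice, is*

$$\lesssim\exp\big[\eta r\ell-(\tfrac23-\eta)r\Lambda\big]. \tag{B.3}$$

Let the excursion start at cut $t$. We cover all pairs of states by a branching process.

The configurations in the preceding $\ell$ slices determine $F(x_t)$ and $F'(x_t)$ to within $C\varepsilon$. By (B.2), $\Delta_t$ is within $\varepsilon$ of one of $CL$ fixed numbers. This gives at most $CL\mathcal N^2$ initial data, determined by the disorder to the left of cluster $t$.

From each initial datum, reveal the gaps and clusters from left to right. Branch over the configurations of each cluster in both states, and update $F$, $F'$ and $\Delta$. The initial errors in $F$ and $F'$ decay geometrically. So every pair of stable states with a contact at $t$ is followed by some branch to within $C\varepsilon$.

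Suppose that $i>t$ is not a contact, and that clusters $i-1$ and $i$ are simple. Since $\|V_i^\pm\|\le C\lambda_1^{g_i}$, step (i) applies. Cluster $i$ thus causes no branching, and the two states have the same relative sign $\zeta$ on both clusters. Consequently $\|V^\zeta_{i+1}\|\le\lambda_1^R\|V_i^\zeta\|$. Apply (B.2) at cut $i+1$ and use $\varepsilon<\|V_i^\zeta\|/L$. For small $T$,

$$\Big|\Delta_i\pm\sum_{k\ne0}\mathrm{Re}\big(V^\zeta_{i,k}\,\beta_k^*\big)\Big|<C\lambda_1^R\,\|V_i^\zeta\|. \tag{B.4}$$

Here $\beta_k$ is the amplitude of the new dipole, with $c\le|\beta_k|\le C$ and the phases given in (i). After enlarging $C$, the values carried by the branch also satisfy (B.4). Whenever a simple cluster follows a simple cluster, we therefore impose (i) and delete the branches that violate (B.4).

We now bound the chance of passing this test. Given the past, $V^\zeta_{i,k}=v_k\lambda_k^{g_i}$, with $v_k$ and $\Delta_i$ known. Consider the numbers $|\Delta_i|$ and $|v_k|\lambda_k^{g_i}$ for $0<k\le\pi$. If all vanish, the test fails. Otherwise fix a large $Q(M)$. These numbers decay with $g_i$ at distinct rates. So, except for at most $C\ln Q$ values of $g_i$, one of them exceeds all the others by a factor $Q$. For large $Q$ and $R$ there are then three cases.

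- If $|\Delta_i|$ dominates, (B.4) fails.
- If the mode $\pi$ dominates, (B.4) fails, since $v_\pi$ and $\beta_\pi$ are real.
- If a mode $k\ne\pi$ dominates, (B.4) requires $|\cos(\arg v_k-\arg\beta_k)|\le C/Q+C\lambda_1^R$. As $y$ varies, $\arg\beta_k$ is uniform over equally spaced values modulo $\pi$. Their number is the order of $e^{2ik}$, which is odd and at least 3. At most one of them passes.

Thus at most one third of the types pass, apart from boundedly many values of $g_i$.

Give each branch the weight $e^{sm}$, where $m$ is the distance it has covered and $s=(\frac23-\eta)r$. By (B.1), one step multiplies the mean total weight by at most

- $\frac13/(\frac13+\eta)+o(1)$ for a simple cluster after a simple one;
- $12+o(1)$ for a simple cluster after a complex one;
- $o(1)$ for a complex cluster.

Here $o(1)$ refers to $p\to0$. For small $p$ the resulting $2\times2$ matrix has spectral radius below 1. The total weight of all generations, including one last unconstrained gap, then has bounded mean for each initial datum. An excursion of length at least $\Lambda$ yields a branch of weight at least $e^{s\Lambda}$. Markov's inequality and (ii) give (B.3).

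*(v) The probability that some pair of stable states has an excursion between contacts of opposite signs, starting at a given slice, is*

$$\lesssim\exp\big[-(\tfrac25-2\eta)r\ell\big]. \tag{B.5}$$

For excursions longer than $\frac35\ell$ this follows from (B.3). Consider a shorter one, from cut $t$ to cut $t'$. Replacing $\sigma'$ by $-\sigma'$ if necessary, let the signs be $+$ at $t$ and $-$ at $t'$. Then $F_1-F_1'$ at $x_t$ and $F_1+F_1'$ at $x_{t'}$ both have modulus at most $L\varepsilon$. It follows that

$$|F_1(x_t)-z|\le\rho,\qquad\rho=L\lambda_1^{2\ell/5},\qquad z=-\frac12\sum_{x_t<x\le x_{t'}}\lambda_1^{x_t-x}\big(\hat q_1+\hat q_1'\big)(x). \tag{B.6}$$

By (ii), $z$ belongs to a list of mean size $\lesssim e^{\eta r\ell}$. This list is independent of the disorder to the left of cluster $t$.

Fix $z$, and reveal the gaps and clusters leftwards from $x_t$, branching over all their possible configurations. Let $z'$ be $z$ minus the contribution to $F_1(x_t)$ of the clusters already revealed.

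Suppose that the next cluster is simple and lies at distance $m$ from $x_t$. For large $R$, this cluster and all those behind it contribute a number of modulus between $c\lambda_1^m$ and $C\lambda_1^m$. As long as $c\lambda_1^m\ge2\rho$, (B.6) requires

$$\tfrac12c\lambda_1^m\le|z'|\le2C\lambda_1^m.$$

This leaves boundedly many values for the gap. Delete the branches that violate it.

Weight the branches by $e^{(1-\eta)rm}$. By (B.1), each step multiplies the mean total weight by $O(p)$, whether the cluster is simple or complex. To satisfy (B.6), a branch must survive until a last, unconstrained gap takes it beyond distance $\frac25\ell-O(\ln L)$. By Markov's inequality this has probability $\lesssim e^{-(1-\eta)2r\ell/5}$. Summing over the list of $z$ gives (B.5).

*(vi) On an excursion of length at most $\Lambda_0=(1-\eta)\ell\kappa_1/\kappa_\pi$ between contacts of the same sign $\zeta$, one has $\sigma=\zeta\sigma'$.*

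Let the contacts be $t$ and $t'$. Let $\delta=\sigma-\zeta\sigma'$ on $(x_t,x_{t'}]$, and $\delta=0$ elsewhere. Its charges and fluxes are bounded integers. Since both cuts are contacts, its field $F(x_{t'})$ is $O(L\varepsilon)$. By (2.4), so is $\theta^\delta$ on ring $x_{t'}$ and on the next column.

The divergence and circulation conditions determine $\theta^\delta$ from right to left:

$$a_{x,y}=a_{x+1,y}+u_{x,y}-u_{x,y-1},\qquad u_{x-1,y}=u_{x,y}+a_{x,y}-a_{x,y+1}-2\pi q_{x,y}.$$

Let $\theta^\circ$ be the solution that vanishes on ring $x_{t'}$ and to its right. Its values lie in $2\pi\mathbb Z$. The difference $\theta^\delta-\theta^\circ$ solves the homogeneous recursion. In mode $k\ne0$ that recursion has eigenvalues $e^{\pm\kappa_k}$, and in mode 0 it is the identity. Up to any fixed distance to the left of $x_t$, the difference is therefore $O(L\varepsilon e^{\kappa_\pi\Lambda_0})=O(L\varepsilon^\eta)=o(1)$.

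At a large fixed distance to the left of $x_t$ we have $|\theta^\delta|<1$. So $\theta^\circ$ vanishes there, and hence everywhere further left. The difference is then a homogeneous solution that decays at both ends, and must be zero. Thus $\theta^\delta$ takes values in $2\pi\mathbb Z$ and is supported in $\mathcal I$. If $\delta\ne0$, the bound $|\theta^\sigma_e|\le0.9\pi$ gives

$$H(\sigma-\delta)-H(\sigma)=\frac12\sum_e\theta^\delta_e\,(\theta^\delta_e-2\theta_e^\sigma)\ge0.2\pi^2.$$

However, $\sigma-\delta$ is $\sigma$ with $\zeta\sigma'$ inserted between the two contacts. By (2.6) the left side is $\Delta_t-\Delta_{t'}+O(L\varepsilon)$, which is $O(L\varepsilon)$ by (B.2). Hence $\delta=0$.

**Properties 5 and 6.** Let $b<(\frac25-2\eta)(1-\eta)r/\kappa_1$. Summing (B.3) over starting points shows that, with high probability, no excursion starts to the left of $-2\ell$ and reaches $-\ell$. Now sum (B.5) over starting points in $[-2\ell,n+\ell]$. With high probability, for every pair of stable states, all excursions that meet $[-\ell,n+\ell]$ join contacts of one common sign $\zeta$.

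For small $\eta$, the bound (B.3) at $\Lambda=\Lambda_0$ is a positive power of $T$. So, with high probability, the excursions that contain two given slices $x,x'\in[1,n]$ are shorter than $\Lambda_0$ for every pair. By (vi), $\sigma=\zeta\sigma'$ on both slices. This proves property 5.

Finally, let $b<(\frac23-\eta_0)r/\kappa_\pi$. Since $\kappa_1<\frac35\kappa_\pi$ for $M\ge6$, the conclusion about the common sign still holds. For small $\eta$, we may also sum (B.3) with $\Lambda=\Lambda_0$ over all starting points in $[-2\ell,n+\ell]$. With high probability, every excursion that meets $[-\ell,n+\ell]$ is then shorter than $\Lambda_0$. Step (vi) gives property 6.
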